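\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\heading}[2]{\bigskip\begin{center}\textbf{#1. #2}\end{center}
\setcounter{section}{#1}\setcounter{equation}{0}}

\begin{document}

\begin{center}
\begin{large}
\textbf{Uniqueness of the Capillary Blowdown Limit\\ for the Jang Equation}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\small

\noindent\textbf{Abstract.} We study the solutions $f_{\tau}$ of the Schoen-Yau regularization of the Jang equation as $\tau\rightarrow 0$. The functions $\tau f_{\tau}$ are known to converge along subsequences. We show that the whole family converges uniformly, in every dimension and with no energy condition, and we characterize the limit $u$ by trapped subsets of $M\times\mathbb{R}$. In dimension three we prove that $f_{\tau}=\tau^{-1}u+O(\tau^{-1/3})$, and that this error term is optimal. On the other hand, we construct asymptotically flat data satisfying the dominant energy condition for which $f_{\tau}$ tends to $+\infty$ on an open set along one sequence, and to $-\infty$ on the same set along another. Thus the blowdown limit is an invariant of the initial data, while the blow-up regions are not.

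\normalsize

\heading{1}{Introduction}

The 1981 proof by Schoen and Yau [11] of the positive energy theorem for general initial data $(M,g,k)$ rests on Jang's equation [10]. This is the equation $\mathcal{J}(f)=0$, where
\begin{equation*}
\mathcal{J}(f)=\left(g^{ij}-\frac{f^{i}f^{j}}{1+|\nabla f|^{2}}\right)
\left(\frac{\nabla_{ij}f}{\sqrt{1+|\nabla f|^{2}}}-k_{ij}\right).
\end{equation*}
Since no a priori bound for $f$ is available, they add a capillary term and solve
\begin{equation}
\mathcal{J}(f_{\tau})=\tau f_{\tau},\qquad 0<\tau\leq 1.
\end{equation}
Along a suitable sequence $\tau\rightarrow 0$, the solutions tend to $+\infty$ on an open set $\Omega_{+}$ and to $-\infty$ on an open set $\Omega_{-}$. Away from the closures of these sets they converge to a solution of Jang's equation. The boundaries of $\Omega_{\pm}$ are apparent horizons, a fact which later became the basis of the existence theory for such surfaces (see [2]).

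The behavior inside $\Omega_{\pm}$ was investigated by Zhao [12]. The functions $\tau f_{\tau}$ are uniformly Lipschitz, and Zhao calls any subsequential limit $u$ a capillary blowdown limit. It is shown in [12] that translates of the graphs converge to constant expansion surfaces lying over the level sets of $u$, and this is used to describe the structure of the blow-up regions. All of these objects are obtained by compactness. As far as we know it has remained open whether they are determined by the initial data, or depend on the sequence chosen. We settle this for the blowdown limit and for the blow-up regions, and the two answers are different.

The obvious way to compare $f_{\sigma}$ with $f_{\tau}$ is to multiply the former by $\sigma/\tau$, but $\mathcal{J}$ is not homogeneous and this destroys the equation. Nor can one appeal to convexity, since in general (1.1) has no variational structure. Our approach is to leave the top of the graph of $f_{\sigma}$ essentially unchanged, and to replace everything below a well chosen height by a vertical cylinder. The result is a barrier which, after vertical translation, applies to all $f_{\tau}$ at once. In this way we prove in section 3 that $\tau f_{\tau}$ converges uniformly, and we identify its limit. No regularity theory is involved, so the dimension is unrestricted. In section 4 a more economical modification of the graph yields the rate $\tau^{2/3}$ in dimension three. In section 5 we show that this rate is optimal, and that $\Omega_{\pm}$ can depend on the sequence.

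Related questions have been studied for other equations. For forced mean curvature flow in laminar media, Cesaroni and Novaga [6] and Gao and Kim [9] construct generalized traveling waves of extreme speed. These speeds are analogous to the extreme values of $u$, whereas we must determine $u$ at every point. For discounted Hamilton-Jacobi equations, convergence of the solutions was proved in the convex case in [7], and disproved in general by Ziliotto [13].

\heading{2}{Trapped Caps}

Let $(M,g,k)$ be a smooth initial data set of dimension $n\geq 3$. We assume that $M$ is either closed, or complete with finitely many asymptotically flat ends, on which $g_{ij}-\delta_{ij}=O_{2}(|x|^{-\alpha})$ and $k_{ij}=O_{1}(|x|^{-1-\alpha})$ for some $\alpha>0$.

In this section and the next we also allow the generalized Jang equation of Bray and Khuri [3]. Fix a smooth function $\phi>0$, with $\phi-1=O_{2}(|x|^{-\alpha})$ on the ends, and give $M\times\mathbb{R}$ the metric $g+\phi^{2}dt^{2}$. If a hypersurface has unit normal $\nu$ with horizontal part $\nu'$, and mean curvature $H=\mathrm{div}\,\nu$, we define its expansion by
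\begin{equation*}
\theta=H+F(x,\nu),\qquad
F(x,\nu)=\mathrm{Tr}_{g}k-k(\nu',\nu')-|\nu'|^{2}\,\nu'(\log\phi).
\end{equation*}
Boundaries of domains are oriented by the outer normal, and graphs by the upward normal. The equation of [3] states that $\theta=0$ on the graph of $f$, and when $\phi\equiv 1$ we have $\theta=-\mathcal{J}(f)$. Thus the regularized equation is
\begin{equation}
\theta=-\tau t\quad\text{ on }\quad\Sigma_{\tau}=\{t=f_{\tau}(x)\}.
\end{equation}
Vertical translations preserve $\theta$. Moreover $-f_{\tau}$ solves (2.1) for the data $(M,g,-k)$.

Throughout, $f_{\tau}$, $0<\tau\leq 1$, are smooth solutions of (2.1) such that
\begin{equation}
\sup_{\tau}|f_{\tau}(x)|\rightarrow 0\quad\text{ as }\quad |x|\rightarrow\infty,
\end{equation}
a condition which is vacuous when $M$ is closed. The solutions of (1.1) constructed in [11] and [8], under the usual decay assumption on $\mathrm{Tr}_{g}k$, have this property, and they are unique by the maximum principle. Fix a smooth compact domain $M_{0}$ outside of which $|f_{\tau}|\leq 1$ for all $\tau$. Comparison with horizontal slices, which are totally geodesic, gives
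\begin{equation}
|\tau f_{\tau}|\leq\sup|F|.
\end{equation}
In particular the mean curvature of $\Sigma_{\tau}$ is uniformly bounded.

We now describe the barriers. A closed domain $D$ with smooth boundary \textit{touches} a closed set $E\subset M\times\mathbb{R}$ at $X$ if $X\in E\cap\partial D$ and $E\subset D$ near $X$. Given $c\in\mathbb{R}$, we call $E$ a \textit{$c$-trapped cap} if

\smallskip
(i) $\theta_{\partial D}(X)\leq -c$ whenever $D$ touches $E$ at $X$,

(ii) $t$ is bounded above on $E$,

(iii) in the case $c>0$, the projection $\pi(E)\subset M$ is bounded.
\smallskip

\noindent The notion makes no reference to $\tau$, and yet a cap controls every $f_{\tau}$ from below.\medskip

\textbf{Theorem 1.} \textit{If $E$ is a $c$-trapped cap, then $\liminf_{\tau\rightarrow 0}\tau f_{\tau}(x)\geq c$ for all $x\in\pi(E)$.}\medskip

\textit{Proof.} Let $t_{E}=\sup_{E}t$ and $m=\sup_{E}(t-f_{\tau})$. Suppose that $m$ is attained at $(x_{*},t_{*})$. Then $\{t\leq f_{\tau}+m\}$ touches $E$ at this point, so $\tau f_{\tau}(x_{*})\geq c$ by (2.1). Hence $m\leq t_{E}-c/\tau$. If $m$ is not attained, then a maximizing sequence goes to infinity in $M$. In this case $c\leq 0$ by (iii), and (2.2) gives $m\leq t_{E}\leq t_{E}-c/\tau$. In both cases
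\begin{equation*}
\tau f_{\tau}(x)\geq c+\tau(t-t_{E})\quad\text{ for all }\quad(x,t)\in E.
\end{equation*}
Q.E.D.\medskip

Caps will be made by thickening the region below $\Sigma_{\sigma}$ by an amount which depends on the height. Thickenings of variable radius go back to Caffarelli [4]. Let
\begin{equation*}
d(X)=\mathrm{dist}\big(X,\{t\leq f_{\sigma}\}\big),
\end{equation*}
and fix a smooth function $\eta:\mathbb{R}\rightarrow[1,3]$ with $\eta=1$ on $(-\infty,-1]$ and $\eta=3$ on $[0,\infty)$. The point of the next estimate is that it requires no bound on the second fundamental form of $\Sigma_{\sigma}$. The computation is given in Appendix A.\medskip

\textbf{Theorem 2.} \textit{There are constants $C$ and $\delta_{0}>0$, depending only on $g$, $k$, and $\phi$, with the following property. Let $0<\sigma\leq 1$, $0<\delta\leq\delta_{0}$, and $j\in\mathbb{R}$. If $D$ touches the set $\{d\leq\delta\eta(t-j)\}$ at $X$, then}
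\begin{equation*}
\theta_{\partial D}(X)\leq-\sigma t(X)+C\delta.
\end{equation*}

\heading{3}{Existence of the Blowdown Limit in All Dimensions}

The superlevel sets of $f_{\sigma}$ are nested, and apart from a bounded range of heights they change only within $M_{0}$. Therefore they can move appreciably at only a bounded number of heights. At any other height a slight thickening suffices to turn the graph into a cylinder. This leads to our main result.\medskip

\textbf{Theorem 3.} \textit{Let $f_{\tau}$ satisfy (2.1) and (2.2). Then there are a continuous function $u$ on $M$ and a constant $C$ such that}
\begin{equation}
\sup_{M}|\tau f_{\tau}-u|\leq C\tau^{1/(n+2)},\qquad 0<\tau\leq 1.
\end{equation}
\textit{In particular the capillary blowdown limit is unique. It is given by}
\begin{equation}
u(x)=\sup\{c\mid x\in\pi(E)\textit{ for some $c$-trapped cap }E\}.
\end{equation}

\textit{Proof.} Fix $x_{0}\in M$ and a small $\sigma$, and set $\delta=\sigma^{1/(n+2)}$. We will construct a $c$-trapped cap $E$ with
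\begin{equation}
x_{0}\in\pi(E),\qquad c\geq\sigma f_{\sigma}(x_{0})-C\delta,
\end{equation}
where $C$ is independent of $x_{0}$ and $\sigma$.

We first select the height. Put $d_{0}=\min(1,2\inf\phi)$ and $\overline{d}=\min(d,d_{0})$, and assume that $\delta\leq\delta_{0}$ and $3\delta<d_{0}$. The function $\overline{d}(x,t)$ is nondecreasing in $t$ and 1-Lipschitz in $x$. Let $M_{1}$ be the closed 1-neighborhood of $M_{0}$. For $x\notin M_{1}$ we have
\begin{equation}
\overline{d}(x,t)=0\text{ if }t\leq-1,\qquad\overline{d}(x,t)=d_{0}\text{ if }t\geq 3.
\end{equation}
For integers $j\notin\{0,1,2,3\}$ consider
\begin{equation*}
\Delta_{j}(x)=\overline{d}(x,j)-\overline{d}(x,j-1).
\end{equation*}
These functions are nonnegative, 2-Lipschitz, and supported in $M_{1}$, and their sum is at most 1. If $\sup\Delta_{j}>\delta$, then $\int_{M}\Delta_{j}\geq C^{-1}\delta^{n+1}$. This can occur for at most $C\delta^{-n-1}$ values of $j$. Hence there is an integer $j\notin\{0,1,2,3\}$ with
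\begin{equation}
f_{\sigma}(x_{0})-C\delta^{-n-1}\leq j\leq f_{\sigma}(x_{0}),\qquad\sup_{M}\Delta_{j}\leq\delta.
\end{equation}

Now let
\begin{equation*}
G=\{t\geq j-1\}\cap\{d\leq\delta\eta(t-j)\},\qquad
E=\{(x,t-a)\mid(x,t)\in G,\ a\geq 0\}.
\end{equation*}
Since $G$ is closed and $t$ is bounded on $G$, the set $E$ is closed and satisfies (ii). Also $x_{0}\in\pi(E)$, because $d(x_{0},j)=0$.

Suppose that $D$ touches $E$ at $(x,t-a)$, where $(x,t)\in G$ and $a\geq 0$. We claim that $t>j-1$. Otherwise $d(x,j-1)\leq\delta$, and (3.5) gives $d(x,j)\leq 2\delta<\delta\eta(0)$. Then $(x,j)$ is an interior point of $G$. Every point below it is consequently an interior point of $E$, where no domain can touch. This proves the claim. It follows that the upward translate of $D$ by $a$ touches $\{d\leq\delta\eta(t-j)\}$ at $(x,t)$. By Theorem 2, condition (i) holds with
\begin{equation*}
c=\sigma(j-1)-C\delta.
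\end{equation*}
If $c>0$ then $j\geq 4$, and (3.4) shows that $\pi(E)\subset M_{1}$. Thus $E$ is a $c$-trapped cap. As $\sigma\delta^{-n-1}=\delta$, (3.3) follows from (3.5).

Theorem 1 and (3.3) give the first inequality in
\begin{equation*}
\sigma f_{\sigma}(x_{0})-C\delta\leq\liminf_{\tau\rightarrow 0}\tau f_{\tau}(x_{0})
\leq\limsup_{\tau\rightarrow 0}\tau f_{\tau}(x_{0})\leq\sigma f_{\sigma}(x_{0})+C\delta.
\end{equation*}
The last inequality is the first one applied to $-f_{\tau}$ and $-k$. Letting $\sigma\rightarrow 0$ shows that the limit $u(x_{0})$ exists. The same inequalities then give (3.1) for small $\tau$, and for the remaining values it follows from (2.3). Finally, the supremum in (3.2) is at most $u$ by Theorem 1, and at least $u$ by (3.3). Q.E.D.\medskip

\textbf{Remark.} \textit{For every choice of sequence, $\{u>0\}\subset\Omega_{+}\subset\{u\geq 0\}$ and $\{u<0\}\subset\Omega_{-}\subset\{u\leq 0\}$. By (3.2), blow-up at the rate $\tau^{-1}$ occurs if and only if $k$ or $-k$ admits a $c$-trapped cap with $c>0$.}

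\heading{4}{The Optimal Rate in Dimension Three}

From now on $n=3$ and $\phi\equiv 1$. Thickening by $\delta$ costs an amount of order $\delta$ in the expansion. When curvature estimates are available we can do better, by stretching the graph vertically instead.

We will use the parametric estimates of Schoen and Yau ([11], Propositions 1 and 2, as applied there to (1.1)). With $\Theta=\langle\nu,\partial_{t}\rangle=(1+|\nabla f_{\tau}|^{2})^{-1/2}$, they state that the second fundamental form of $\Sigma_{\tau}$ and $|\nabla_{\Sigma_{\tau}}\log\Theta|$ are bounded independently of $\tau$. By (2.1) and the Schauder estimates, all derivatives of the second fundamental form are bounded as well. Furthermore the area of $\Sigma_{\tau}$ in any slab $M_{0}\times[t,t+1]$ is uniformly bounded. This follows by applying the divergence theorem to the translation invariant extension of $\nu$.\medskip

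\textbf{Theorem 4.} \textit{Let $n=3$, and let $f_{\tau}$ satisfy (1.1) and (2.2). Then there is a constant $C$ such that}
\begin{equation*}
\sup_{M}|\tau f_{\tau}-u|\leq C\tau^{2/3},\qquad 0<\tau\leq 1.
\end{equation*}

\textbf{Remark.} \textit{Thus at each point $f_{\tau}$ is either asymptotic to a nonzero multiple of $\tau^{-1}$, or is $O(\tau^{-1/3})$. We will see in section 5 that the exponent cannot be improved. We do not determine the best exponent for $n>3$.}\medskip

\textit{Proof.} Suppose not. After replacing $k$ by $-k$ if necessary, there are sequences $\sigma\rightarrow 0$ and $x_{\sigma}\in M$ with
\begin{equation}
\sigma f_{\sigma}(x_{\sigma})-u(x_{\sigma})=N_{\sigma}\sigma^{2/3},\qquad N_{\sigma}\rightarrow\infty.
\end{equation}
Write $f=f_{\sigma}$ and $T=\sigma^{-1/3}$. We pass to subsequences freely. Constants may depend on the sequence, but not on the particular term.

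The range of heights from $f(x_{\sigma})-N_{\sigma}T/2$ to $f(x_{\sigma})$ contains at least $N_{\sigma}/30$ disjoint intervals of length $10T$ which avoid $[-2,2]$. Their preimages under $f$ lie in $M_{0}$, so one of these has volume $o(1)$. Let $t_{1}$ be the midpoint of the corresponding interval.

The volume of the projection of a subset of $\Sigma_{\sigma}$ is the integral of $\Theta$ over it. Hence the estimates quoted above give
\begin{equation*}
\vartheta(t):=\max_{\{f=t\}}\Theta\leq C\,\mathrm{Vol}\{|f-t|\leq 1\},
\end{equation*}
where $\vartheta(t)=0$ if the level set is empty. On the interval $|t-t_{1}|\leq 4T+1$, both the supremum and the integral of $\vartheta$ therefore tend to zero. At these heights $\Sigma_{\sigma}$ meets the horizontal slices at nearly a right angle. So the level sets of $f$ are closed surfaces with bounded area, whose second fundamental forms are bounded together with all derivatives. They move with normal speed $|\nabla f|^{-1}\leq 2\vartheta$, and thus through a total distance $o(1)$.

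It follows that this part of $\Sigma_{\sigma}$ consists of a fixed finite number of tubes, possibly none. The middle cross-section of each tube converges smoothly to a closed connected immersed surface $S$. Let $(y,z)$ be Fermi coordinates about $S$, with $z$ increasing in the direction in which $f$ decreases, and let $s=t_{1}-t$. The tube then has the form
\begin{equation*}
z=w(y,s),\qquad |s|\leq 4T+1,\qquad p:=\partial_{s}w>0.
\end{equation*}
By interpolation, $w$ and all of its derivatives tend to zero uniformly.

Let $\mathcal{T}(w)$ denote the expansion of the vertical cylinder over the surface $z=w(\cdot,s)$, and let $\nabla$ denote differentiation in $y$. The expansion of the tube is a smooth function of $y$ and the 2-jet of $w$. It is affine in $\partial_{s}^{2}w$. It is also even in $(\partial_{s}w,\nabla\partial_{s}w)$, since vertical reflection preserves the metric and $F$. Thus
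\begin{equation}
\theta[w]=\mathcal{T}(w)-a\,\partial_{s}^{2}w+\mathcal{Q},
\end{equation}
where $a=a(y,w,\nabla w)\rightarrow 1$, and $\mathcal{Q}$ vanishes to second order when $(\partial_{s}w,\nabla\partial_{s}w)=0$. The following fact, which says that $p$ very nearly separates variables, is proved in Appendix B.\medskip

\textbf{Claim.} \textit{On each tube there is a smooth function $P(s)>0$ such that for $|s|\leq 3T$,}
\begin{equation}
C^{-1}P\leq p\leq CP,\qquad|\nabla p|\leq CP,\qquad
\left|\partial_{s}p-\frac{P'}{P}p\right|\leq C(P^{2}+\sigma).
\end{equation}

We now stretch the tube. Fix a smooth function $\chi:\mathbb{R}\rightarrow[0,1]$ which vanishes for $s\leq 0$ and equals 1 for $s\geq 1$, and set
\begin{equation*}
A(s)=\int_{0}^{s}\chi P,\qquad\beta=\frac{A}{T^{2}P^{2}}.
\end{equation*}
Note that $A\leq C\sup|w|\leq 1$. As long as $\beta<1$ and $s\geq 1$ we have $A'=P>T^{-1}\sqrt{A}$, so that $\sqrt{A}\geq(s-1)/2T$. Hence there is a first value $s_{*}\leq 2T+1$ at which $\beta=1$. On $[0,s_{*})$ introduce the new vertical coordinate
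\begin{equation*}
\widetilde{s}(s)=\int_{0}^{s}(1-\beta)^{-1/2},
\end{equation*}
and define $\widetilde{w}(y,\widetilde{s}(s))=w(y,s)$. The first two derivatives of $\widetilde{w}$ with respect to $\widetilde{s}$ are $\sqrt{1-\beta}\,p$ and $\partial_{s}p-\mathcal{E}$, where
\begin{equation*}
\mathcal{E}=\beta\,\partial_{s}p+\frac{1}{2}\beta'p
=\frac{p}{2P^{2}}(\beta P^{2})'+\beta\left(\partial_{s}p-\frac{P'}{P}p\right).
\end{equation*}
Since $(\beta P^{2})'=T^{-2}\chi P$ and $\beta P^{2}\leq T^{-2}$, (4.3) gives $|\mathcal{E}|\leq CT^{-2}$. Therefore by (4.2), at corresponding points,
\begin{equation}
|\theta[\widetilde{w}]-\theta[w]|\leq C(|\mathcal{E}|+\beta P^{2})\leq C\sigma^{2/3}.
\end{equation}

Let $U$ be the union of $\{f>t_{1}\}$ with the projections of the parts $0\leq s<s_{*}$ of the tubes. Define a smooth function $\psi$ on $U$ by $\psi=f$ on the first set, and $\psi=t_{1}-\widetilde{s}(t_{1}-f)$ on the others. Then $x_{\sigma}\in U$, and $\psi$ is bounded above. By (2.1), (4.4), and the bound $\sigma s_{*}\leq 3\sigma^{2/3}$,
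\begin{equation*}
\mathcal{J}(\psi)\geq c:=\sigma t_{1}-C\sigma^{2/3}\quad\text{ on }U.
\end{equation*}
Moreover $U$ is bounded if $c>0$.

We have $d\widetilde{s}/ds\rightarrow\infty$ as $s\rightarrow s_{*}$. So for each fixed $\tau$, the function $\psi-f_{\tau}$ is strictly decreasing in $s$ near $\partial U$, and its supremum is not approached there. The proof of Theorem 1 thus applies to the region below the graph of $\psi$. It gives
\begin{equation*}
u(x_{\sigma})\geq c\geq\sigma f_{\sigma}(x_{\sigma})-\left(\frac{N_{\sigma}}{2}+C\right)\sigma^{2/3},
\end{equation*}
which contradicts (4.1). Q.E.D.

\heading{5}{Failure of Convergence in Spherical Symmetry}

It remains to ask whether $f_{\tau}$ itself converges, in $[-\infty,\infty]$, on the set where $u=0$. To see that it need not, we place a shell between a region which sinks and a region which rises. The shell is separated from them by two degenerate horizons, and its fate is decided by which of the two is more degenerate at the scale determined by $\tau$.\medskip

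\textbf{Theorem 5.} \textit{There are smooth spherically symmetric initial data sets on $\mathbb{R}^{3}$ of each of the following two kinds. In both cases the dominant energy condition holds, the data agree with a time symmetric Schwarzschild slice outside a compact set, and $u\equiv 0$.}

\textit{(a) For all small $\tau$, $\sup|\tau f_{\tau}|\geq C^{-1}\tau^{2/3}$.}

\textit{(b) There are an open shell and a function $f_{0}$ on it with the following property. For every $\kappa\in[-\infty,\infty]$ there is a sequence $\tau\rightarrow 0$ along which $f_{\tau}\rightarrow f_{0}+\kappa$ on the shell.}\medskip

\textit{Proof.} Let $g=dr^{2}+\rho(r)^{2}g_{S^{2}}$, whose scalar curvature is $R=2\rho^{-2}(1-\rho'^{2}-2\rho\rho'')$. Choose $\rho$ equal to $\sin r$ near 0, concave on $[0,2]$, and equal to 1 on a long interval $[2,\ell]$. For $r\geq\ell$ let it solve $2\rho\rho''=\chi(r-\ell)(1-\rho'^{2})$, with $\chi$ as in section 4. Then $R\geq 0$, and $g$ is a Schwarzschild metric for $r\geq\ell+1$.

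Given a smooth function $V$ supported in $[2,\ell]$, set $k=\frac{1}{2}V'g_{S^{2}}$. On the cylinder the energy and momentum densities satisfy
\begin{equation*}
8\pi\mu=1+\frac{1}{4}V'^{2},\qquad 8\pi|J|=|V''|.
\end{equation*}
So the dominant energy condition holds if $|V''|\leq 1$. The solution $f=f_{\tau}$ is radial by uniqueness. In terms of
\begin{equation*}
v=\frac{f'}{\sqrt{1+f'^{2}}},\qquad h=\rho^{2}v-V,
\end{equation*}
equation (1.1) reads
\begin{equation}
h'=\tau\rho^{2}f,\qquad h(0)=0.
\end{equation}
Since $|v|<1$, we have $h<0$ wherever $V=1$, and $h>0$ wherever $V=-1$.

For $\ell$ large we may fix points $2<r_{1}<r_{2}<r_{3}<\ell$ and a smooth function $V_{0}$ supported in $[2,\ell]$ with $|V_{0}''|<1$, such that $V_{0}-1$ vanishes to infinite order at $r_{1}$ and $r_{2}$, $V_{0}(r_{3})=-1$, and $|V_{0}|<1$ elsewhere. Let $I_{1}$, $I_{2}$ be small disjoint closed intervals centered at $r_{1}$, $r_{2}$, on which $V_{0}\geq 1/2$. Fix a point $r_{*}$ between them.

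Let $\mathcal{V}$ be the set of smooth functions $V$ such that $V=V_{0}$ outside $I_{1}\cup I_{2}$, $1/2\leq V\leq 1$ on $I_{1}\cup I_{2}$, $|V''|\leq 1$, and $V-1$ vanishes to infinite order at $r_{1}$ and $r_{2}$. This is a closed subset of $C^{\infty}([2,\ell])$, and hence a Baire space. Define
\begin{eqnarray*}
\mathcal{V}_{1}&=&\{V\in\mathcal{V}\mid V\equiv 1\text{ near }r_{1},\ V<1\text{ on }I_{2}\setminus\{r_{2}\}\},\\
\mathcal{V}_{2}&=&\{V\in\mathcal{V}\mid V\equiv 1\text{ near }r_{2},\ V<1\text{ on }I_{1}\setminus\{r_{1}\}\}.
\end{eqnarray*}
Both sets are dense. To see this, first replace $V$ by $(1-\varepsilon)V+\varepsilon V_{0}$. Then cut off $1-V$ in a shrinking neighborhood of $r_{1}$ or $r_{2}$. The second change is small in $C^{\infty}$ because of the infinite order of vanishing.

Consider any $V\in\mathcal{V}$. For $r\geq\ell$ we have $hf\leq 0$, since otherwise (5.1) would force $|f|$ to increase from there on. Multiplying (5.1) by $f$ and integrating by parts then gives
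\begin{equation*}
\tau\int_{0}^{\infty}\rho^{2}f^{2}\leq\int_{2}^{\ell}(1-|v|)|f'|\leq\ell.
\end{equation*}
Thus $u\equiv 0$, and $\tau f\rightarrow 0$ uniformly by Theorem 3. By (5.1), $v\rightarrow V$ uniformly on $[0,\ell]$. Consequently $f'$ is bounded on $[0,2]$, it converges uniformly on the shell between $I_{1}$ and $I_{2}$, and for small $\tau$
\begin{equation}
f'\geq-C\quad\text{ on }\quad[0,\sup I_{2}].
\end{equation}

Now suppose that $V\in\mathcal{V}_{1}\cup\mathcal{V}_{2}$, and let $I$ be a nontrivial closed interval on which $V\equiv 1$. Put $m=1+|f(0)|$, so that $\tau m\rightarrow 0$. By (5.1) and (5.2) we have $1-v=-h\leq C\tau m$ on $I$. Hence $f'\geq C^{-1}(\tau m)^{-1/2}$ there. Since $h<0$ at the right endpoint of $I$,
\begin{equation*}
0>\int_{0}^{\sup I}\rho^{2}f\geq f(0)\int_{0}^{\sup I}\rho^{2}-C+C^{-1}(\tau m)^{-1/2}.
\end{equation*}
It follows that for small $\tau$
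\begin{equation}
f(0)<0,\qquad(\tau m)^{-1/2}\leq Cm.
\end{equation}
In other words $m\geq C^{-1}\tau^{-1/3}$, which proves (a). It also follows that $f\leq-m/2$ on $[0,2]$, so $h(2)\leq-3\gamma\tau m$ for a constant $\gamma>0$.

Next let $[a_{0},a_{1}]\subset[2,\ell]$ be an interval on which $V<1$ almost everywhere. Suppose that along some sequence $\tau\rightarrow 0$ we have $h(a_{0})\leq-2\gamma\tau m$, and that $f(a_{0})$ is bounded above. We assert that then
\begin{equation}
h\leq-\gamma\tau m\quad\text{ and }\quad f\leq f(a_{0})+o(m)\quad\text{ on }[a_{0},a_{1}].
\end{equation}
Indeed, as long as the first inequality holds, $f'\leq(1-v)^{-1/2}\leq(1-V+\gamma\tau m)^{-1/2}$. By dominated convergence and (5.3), the integral of the last expression over $[a_{0},a_{1}]$ is $o((\tau m)^{-1/2})=o(m)$. This gives the second inequality. In turn $h'=\tau f\leq o(\tau m)$, so the first inequality persists.

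If $V\in\mathcal{V}_{2}$, we apply (5.4) on $[2,r_{*}]$ and find that $f_{\tau}(r_{*})\rightarrow-\infty$. If $V\in\mathcal{V}_{1}$, we claim that $f_{\tau}(r_{*})\rightarrow+\infty$. If not, then along a sequence $f(r_{*})$ is bounded above, and by (5.2) so is $f$ on $[0,r_{*}]$. Hence $h(r_{*})\leq h(2)+C\tau\leq-2\gamma\tau m$. Applying (5.4) on $[r_{*},r_{3}]$ gives $h(r_{3})<0$, which is impossible since $V(r_{3})=-1$.

By the maximum principle $f_{\tau}(r_{*})$ depends continuously on $V$ and on $\tau>0$. Therefore for each positive integer $N$ and each choice of sign, the set
\begin{equation*}
\{V\in\mathcal{V}\mid\pm f_{\tau}(r_{*})>N\text{ for some }\tau<1/N\}
\end{equation*}
is open, and we have just shown that it is dense. By Baire's theorem some $V$ lies in all of these sets. For this $V$, continuity in $\tau$ shows that every $\kappa\in[-\infty,\infty]$ is a subsequential limit of $f_{\tau}(r_{*})$. Since $f_{\tau}-f_{\tau}(r_{*})$ converges on the shell between $I_{1}$ and $I_{2}$, this proves (b). Q.E.D.

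\heading{6}{Appendix A}

Here we prove Theorem 2. The warped product has bounded curvature, $t$ has bounded gradient and Hessian, and $F$ is uniformly Lipschitz on the unit tangent bundle.

Since $X$ is not an interior point of the set being touched, $d(X)=\delta\eta(t(X)-j)\in[\delta,3\delta]$. Let $Y\in\Sigma_{\sigma}$ be a nearest point to $X$, and let $H_{Y}$ be the mean curvature there. The function $d$ need not be smooth at $X$, so we use a barrier in the manner of Calabi [5]. Take a small piece of hypersurface through $Y$ which lies below $\Sigma_{\sigma}$, and whose second fundamental form at $Y$ exceeds that of $\Sigma_{\sigma}$ by $\delta$ times the metric. The minimizing geodesic from $Y$ to $X$ contains no focal point of $\Sigma_{\sigma}$ before $X$. Hence it contains no focal point of the new hypersurface, up to and including $X$. The normal distance $\widetilde{d}$ from the new hypersurface is then smooth near $X$, and $\widetilde{d}\geq d$ with equality at $X$.

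Let $\xi=\nabla\widetilde{d}$ and $B=\nabla^{2}\widetilde{d}$ at $X$. Then $B(\xi,\cdot)=0$, and the Riccati equation along the geodesic gives
\begin{equation}
\mathrm{Tr}\,B\leq H_{Y}+C\delta,\qquad B\leq C\delta^{-1}.
\end{equation}
The second bound comes from comparison with the distance from $Y$, and is independent of the shape of $\Sigma_{\sigma}$. It implies that every eigenvalue of $B$ is at least $\mathrm{Tr}\,B-C\delta^{-1}$.

Set $W=\widetilde{d}-\delta\eta(t-j)$. Near $X$ the domain $\{W\leq 0\}$ is contained in $D$. So its boundary has the same normal $\nu$ as $\partial D$ at $X$, and mean curvature $H_{W}\geq H_{\partial D}$. We have $\nabla W=\xi+O(\delta)$ and $\nabla^{2}W=B+O(\delta)$. Thus the component of $\nu$ orthogonal to $\xi$ has length $\varepsilon\leq C\delta$, and
\begin{eqnarray*}
|\nabla W|H_{W}&=&\mathrm{Tr}\,B-B(\nu,\nu)+O(\delta)\\
&\leq&(1-\varepsilon^{2})\mathrm{Tr}\,B+C\varepsilon^{2}\delta^{-1}+C\delta\\
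&\leq&H_{Y}+C\delta.
\end{eqnarray*}
Here we used (6.1) and the bound $|H_{Y}|\leq C$ from (2.3). As $|\nabla W|=1+O(\delta)$, we obtain $H_{\partial D}\leq H_{Y}+C\delta$.

Finally, $\nu$ is within $C\delta$ of the parallel transport of the normal to $\Sigma_{\sigma}$ at $Y$, so the two values of $F$ differ by at most $C\delta$. By (2.1),
\begin{equation*}
\theta_{\partial D}(X)\leq-\sigma t(Y)+C\delta\leq-\sigma t(X)+C\delta.
\end{equation*}
Q.E.D.

\heading{7}{Appendix B}

Here we prove the Claim of section 4. Differentiating the equation $\theta[w]=-\sigma(t_{1}-s)$ with respect to $s$ gives a linear elliptic equation
\begin{equation}
\mathcal{L}p=\sigma.
\end{equation}
The coefficients of $\mathcal{L}$ converge uniformly, with all derivatives, to those of $-\partial_{s}^{2}+L$, where $L=D\mathcal{T}(0)$ is the stability operator of $S$. Since $p>0$, comparison on small balls shows that $p\geq C^{-1}\sigma$. We may therefore apply the Harnack inequality and the Schauder estimates to (7.1). For $|s|\leq 4T$ they show that the values of $p$ on any cross-section are comparable, and that every derivative of $p$ is $O(p)$. From (4.2) we then obtain
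\begin{equation}
-\partial_{s}^{2}p+L_{s}p=O(p^{2}+\sigma),\qquad L_{s}=a^{-1}D\mathcal{T}(w(\cdot,s)).
\end{equation}

We recall the following facts (see [1], Lemma 4.1). The operator $L$ has a real principal eigenvalue $\lambda$, and no eigenvalue has smaller real part. The corresponding eigenspaces of $L$ and its adjoint are spanned by positive functions $e$ and $e^{*}$. In particular $\lambda$ is algebraically simple. Let $\lambda_{s}$, $e_{s}$, $e_{s}^{*}$ be the same objects for $L_{s}$, normalized by $\int_{S}e_{s}=\int_{S}e_{s}e_{s}^{*}=1$. By simplicity they depend smoothly on $w(\cdot,s)$, so their first two derivatives in $s$ are $O(p)$. Define
\begin{equation*}
P(s)=\int_{S}p\,e_{s}^{*}.
\end{equation*}
The first two assertions of (4.3) hold, and $|P'|\leq CP$. For the third there are two cases.

Suppose first that $\lambda>0$. Then $e$ and $e\cosh(\sqrt{\lambda}\,s/2)$ are positive strict supersolutions for $\mathcal{L}$ when $\sigma$ is small. The maximum principle on $S\times[-4T,4T]$ gives
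\begin{equation*}
p\leq C\big(\sigma+\exp(-\sqrt{\lambda}\,T/2)\big)\leq C\sigma\quad\text{ for }\quad|s|\leq 3T.
\end{equation*}
The third assertion follows, since both $\partial_{s}p$ and $P'p/P$ are $O(p)$.

Suppose next that $\lambda\leq 0$. Take any points $s_{\sigma}$ with $4T-|s_{\sigma}|\rightarrow\infty$. The functions $p(y,s_{\sigma}+s)/P(s_{\sigma})$ subconverge smoothly to a positive solution of $-\partial_{s}^{2}q+Lq=c_{0}$ on $S\times\mathbb{R}$, where $c_{0}\geq 0$ is a constant. The function $Q=\int_{S}qe^{*}$ satisfies
\begin{equation*}
Q''=\lambda Q-c_{0}\int_{S}e^{*}\leq 0.
\end{equation*}
Being positive and concave on $\mathbb{R}$, it is constant. Hence $\lambda=0$, and
\begin{equation}
\frac{P'}{P}(s_{\sigma})\rightarrow 0\quad\text{ whenever }\quad 4T-|s_{\sigma}|\rightarrow\infty.
\end{equation}

Pairing (7.2) with $e_{s}^{*}$ gives $-P''+\lambda_{s}P=O(P^{2}+\sigma)$. Therefore $\zeta=p-Pe_{s}$ satisfies
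\begin{equation}
-\partial_{s}^{2}\zeta+L_{s}\zeta=O(P^{2}+\sigma),\qquad\int_{S}\zeta e_{s}^{*}=0.
\end{equation}
We assert that $|\zeta|\leq C\omega$ for $|s|\leq 4T$, where
\begin{equation*}
\omega(s)=P^{2}+\sigma+\exp\left(-\frac{4T-|s|}{\sqrt{T}}\right).
\end{equation*}
Otherwise the maximum of $|\zeta|/\omega$, attained at $(y_{\sigma},s_{\sigma})$, tends to infinity along a subsequence. As $\zeta$ is bounded, $\omega(s_{\sigma})\rightarrow 0$, and so $4T-|s_{\sigma}|\rightarrow\infty$. By (7.3), $\omega(s_{\sigma}+s)/\omega(s_{\sigma})\rightarrow 1$ locally uniformly. Then (7.4) and the interior $W^{2,r}$ estimates show that $\zeta(y,s_{\sigma}+s)/\zeta(y_{\sigma},s_{\sigma})$ subconverges to a bounded nonzero solution of
\begin{equation*}
-\partial_{s}^{2}\zeta_{\infty}+L\zeta_{\infty}=0,\qquad\int_{S}\zeta_{\infty}e^{*}=0,
\end{equation*}
on $S\times\mathbb{R}$. On the invariant subspace of $L^{2}(S)$ orthogonal to $e^{*}$, the operator $L$ has no spectrum in $(-\infty,0]$. Together with G\aa rding's inequality, this shows that $(L+\xi^{2})^{-1}$ and its derivatives in $\xi$ are bounded on that subspace, uniformly for $\xi\in\mathbb{R}$. Taking the Fourier transform in $s$ now gives $\zeta_{\infty}=0$, a contradiction.

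For $|s|\leq 3T+1$ the last term of $\omega$ is at most $C\sigma$. So by (7.4) and the interior estimates, $|\zeta|+|\partial_{s}\zeta|\leq C(P^{2}+\sigma)$ for $|s|\leq 3T$. We conclude that
\begin{equation*}
\partial_{s}p-\frac{P'}{P}p=P\,\partial_{s}e_{s}+\partial_{s}\zeta-\frac{P'}{P}\zeta=O(P^{2}+\sigma).
\end{equation*}
Q.E.D.

\bigskip
\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item L. Andersson, M. Mars, and W. Simon, \textit{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys., \textbf{12} (2008), 853-888.

\item L. Andersson, and J. Metzger, \textit{The area of horizons and the trapped region}, Commun. Math. Phys., \textbf{290} (2009), 941-972.

\item H. Bray, and M. Khuri, \textit{A Jang equation approach to the Penrose inequality}, Discrete Contin. Dyn. Syst., \textbf{27} (2010), 741-766.

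\item L. Caffarelli, \textit{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana, \textbf{3} (1987), 139-162.

\item E. Calabi, \textit{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J., \textbf{25} (1958), 45-56.

\item A. Cesaroni, and M. Novaga, \textit{Long-time behavior of the mean curvature flow with periodic forcing}, Comm. Partial Differential Equations, \textbf{38} (2013), 780-801.

\item A. Davini, A. Fathi, R. Iturriaga, and M. Zavidovique, \textit{Convergence of the solutions of the discounted Hamilton-Jacobi equation}, Invent. Math., \textbf{206} (2016), 29-55.

\item M. Eichmair, \textit{The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight}, Commun. Math. Phys., \textbf{319} (2013), 575-593.

\item H. Gao, and I. Kim, \textit{Head and tail speeds of mean curvature flow with forcing}, Arch. Ration. Mech. Anal., \textbf{235} (2020), 287-354.

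\item P.-S. Jang, \textit{On the positivity of energy in General Relativity}, J. Math. Phys., \textbf{19} (1978), 1152-1155.

\item R. Schoen, and S.-T. Yau, \textit{Proof of the positive mass theorem II}, Commun. Math. Phys., \textbf{79} (1981), 231-260.

\item K.-W. Zhao, \textit{On blowup of regularized solutions to Jang equation and constant expansion surfaces}, arXiv:2112.02490, 2021.

\item B. Ziliotto, \textit{Convergence of the solutions of the discounted Hamilton-Jacobi equation: a counterexample}, J. Math. Pures Appl., \textbf{128} (2019), 330-338.
\end{enumerate}

\end{document}
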